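# Covariate adjustment in PAGs with arbitrary background knowledge

Claude

*Autonomous unpublished manuscript*

## Abstract

Perković, Kalisch and Maathuis (2017) characterized adjustment sets when there are no hidden variables and the background knowledge consists of required edges. We remove both restrictions. Our criterion is sound and complete for every nonempty subset of a Markov equivalence class of maximal ancestral graphs (MAGs). We then determine which types of edge mark knowledge allow it to be applied efficiently. If the knowledge may declare edges ∘→ of the partial ancestral graph (PAG) to be bidirected, then recognizing adjustment sets is coNP-complete and checking consistency is NP-complete. In particular, Meek's orientation rules have no complete and efficiently verifiable analogue for PAGs unless NP = coNP. For all other types of edge marks, adjustment sets can be tested and found in polynomial time.

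## 1 INTRODUCTION

When some variables are hidden, the causal relations among the observed variables are described by a MAG (Richardson and Spirtes, 2002). Conditional independences determine the MAG only up to Markov equivalence, and the equivalence class is summarized by a PAG (Zhang, 2008). Background knowledge discards some members of the class. We ask which covariate sets are valid for adjustment in all members that remain.

The answer is known for a single directed acyclic graph (DAG; Shpitser et al., 2010), a single MAG (van der Zander et al., 2014) and an entire equivalence class (Perković et al., 2018). Without hidden variables, the b-adjustment criterion of Perković et al. (2017) handles required edges, and Fang et al. (2022) extended it to ancestral and non-ancestral constraints.

Perković et al. (2017) left the case of hidden variables open. They proposed to begin by finding complete orientation rules for PAGs with background knowledge, as Meek (1995) did for DAGs. Such rules are now known for a form of tiered knowledge (Andrews et al., 2020) and for local knowledge (Wang et al., 2022). For general edge marks, Wang et al. (2024) and Venkateswaran and Perković (2024) found further sound rules. The latter proved completeness in special cases and left the general case open.

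An example shows what changes with hidden variables. Let $X$ and $W$ be adjacent to each other and to three pairwise non-adjacent nodes $I,J,Y$, and let every edge of the PAG be ∘–∘. Suppose that $W$ is known to cause $X$, and that $X$ causes at most one of $I$ and $J$. Each remaining MAG has an edge from $I$ or from $J$ into $X$. This edge forces $X\to Y$ and certifies that it is unconfounded. No single certificate is shared by all the MAGs, however, so the usual notion of a visible edge misses this fact.

We bypass orientation rules by comparing members of the class directly. After the definitions in **Section 2**, **Section 3** treats causal paths and visible edges. **Section 4** gives the adjustment criterion, with no assumption on the form of the knowledge about the MAG. **Section 5** shows that the proposed orientation rules do not exist unless NP = coNP, and identifies the one type of edge mark responsible. **Section 6** lists open questions. Proofs are in the supplement.

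## 2 PRELIMINARIES

**Edges and paths.** Each end of an edge carries a tail, an arrowhead or a circle, and $\bullet$ stands for any of these. A *walk* may repeat nodes and a *path* may not. An inner node of a walk is a *collider* if both incident edges of the walk have an arrowhead at it. On a *collider path* all inner nodes, if there are any, are colliders. A walk $\langle V_0,\dots,V_k\rangle$ is *unshielded* if $V_{i-1}$ and $V_{i+1}$ are always distinct and non-adjacent.

A path is *causal* if it has the form $V_0\to\dots\to V_k$, and in a MAG all other paths are *non-causal*. A path from $\mathbf X$ to $\mathbf Y$ is *proper* if it meets $\mathbf X$ only at its start. We write $p(A,B)$ for a subpath, and $\mathrm{Pa}$ and $\mathrm{An}$ for parents and ancestors. Each node is its own ancestor and descendant.

**Blocking.** An inner node of a path is a *definite non-collider* if the path has a tail at it, or has two circles at it and its neighbors on the path are non-adjacent. A path has *definite status* if each inner node is a collider or a definite non-collider. Such a path, or a walk in a graph without circles, is *open* given $\mathbf Z$ if its colliders lie in $\mathrm{An}(\mathbf Z)$ and its non-colliders lie outside $\mathbf Z$. Otherwise it is *blocked*. Two nodes are *m-separated* if all paths between them are blocked.

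**MAGs.** We assume that there is no selection bias. A graph with edges $\to$ and $\leftrightarrow$ is *ancestral* if $A\,\bullet\!\!\to B$ implies that $B$ is not an ancestor of $A$. It is a *MAG* if, in addition, any two non-adjacent nodes can be m-separated. MAGs with the same m-separations are *Markov equivalent*.

**Restricted classes.** A *restricted class* $\mathcal F$ is any nonempty set of Markov equivalent MAGs, called its *members*. Its *restricted PAG* $\mathcal G$ shows the marks on which all members agree, and has circles elsewhere. If $\mathcal F$ is a whole equivalence class, this graph is a PAG $\mathcal P$ and we write $\mathcal F=[\mathcal P]$.

**Visible edges.** A *witness* for $A\to B$ in a MAG is a collider path $\langle Q_0,\dots,Q_r=A\rangle$, $r\ge1$, with an arrowhead at $A$, such that $Q_0\neq B$ is not adjacent to $B$ and $Q_1,\dots,Q_r$ are parents of $B$. The edge is *visible* if it has a witness (Zhang, 2006).

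Sections 3 and 4 also cover the case in which hidden variables are ruled out. The members are then DAGs, every edge counts as visible, and ∘–∘ is read as an undirected edge.

**Adjustment sets.** Throughout, $\mathbf X,\mathbf Y,\mathbf Z$ are pairwise disjoint and $\mathbf X,\mathbf Y$ are nonempty. We call $\mathbf Z$ an *adjustment set* in a MAG $\mathcal M$ if
$$f(\mathbf y\mid do(\mathbf x))=\int f(\mathbf y\mid \mathbf x,\mathbf z)f(\mathbf z)\,d\mathbf z$$
for every density $f$ consistent with a causal DAG whose MAG is $\mathcal M$. For $\mathbf Z=\emptyset$ the right side is $f(\mathbf y\mid\mathbf x)$. An adjustment set *for* $\mathcal F$ is one that is valid in every member.

**Theorem 2.1** (van der Zander et al., 2014; Perković et al., 2018). *$\mathbf Z$ is an adjustment set in a DAG or MAG if and only if:*

- *(a) each proper causal path from $\mathbf X$ to $\mathbf Y$ begins with a visible edge;*
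- *(b) no node outside $\mathbf X$ on such a path has a descendant in $\mathbf Z$;*
- *(c) $\mathbf Z$ blocks each proper non-causal path from $\mathbf X$ to $\mathbf Y$.*

## 3 POSSIBLY CAUSAL PATHS AND VISIBLE EDGES IN RESTRICTED PAGs

Fix a restricted class $\mathcal F$ with restricted PAG $\mathcal G$. The first definition is due to Perković et al. (2017), and was carried over to mixed graphs by Venkateswaran and Perković (2024).

**Definition 3.1 (b-possibly causal path).** A path $\langle V_0,\dots,V_k\rangle$ is *b-non-causal* if $\mathcal G$ contains $V_i\leftarrow\!\!\bullet\,V_j$ for some $i<j$. Otherwise it is *b-possibly causal*, and $V_k$ is a *b-possible descendant* of $V_0$. We allow $k=0$.

**Lemma 3.2.**

- *(i) A path that is causal in some member is b-possibly causal.*
- *(ii) Every b-possibly causal path has a subsequence with the same endpoints that is an unshielded b-possibly causal path.*
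- *(iii) An unshielded walk $\langle V_0,\dots,V_k\rangle$, $k\geq 1$, with no edge $V_i\leftarrow\!\!\bullet\,V_{i+1}$ in $\mathcal G$ has no collider in any member. It is a causal path in every member containing $V_0\to V_1$, and such a member exists.*

Hence $B$ is a b-possible descendant of $A$ exactly when it is a descendant of $A$ in some member.

**Definition 3.3 (b-visible edge).** An edge $A\to B$ of $\mathcal G$ is *b-visible* if it is visible in every member. The witness may depend on the member.

We regard b-visibility as a label on the edges of $\mathcal G$. Like a tail or an arrowhead, it records a feature shared by all members. The next lemma transfers edges between members, and replaces orientation rules in our proofs.

**Lemma 3.4.** *Let $\langle Q_0,\dots,Q_k\rangle$, $k\ge1$, be a collider path in a member $\mathcal M$, and let $B$ be a node not on it. Suppose that each of $Q_1,\dots,Q_k$ is a parent of $B$ in some member, and that in $\mathcal M$ either*

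- *(i) $Q_0\,\bullet\!\!\to Q_1$ and $Q_0$ is not adjacent to $B$, or*
- *(ii) $Q_0\leftarrow\!\!\bullet\,Q_1$ and $Q_0\to B$ is visible.*

*Then $Q_1,\dots,Q_k$ are parents of $B$ in $\mathcal M$.*

## 4 ADJUSTMENT IN RESTRICTED PAGs

**Definition 4.1 (b-forbidden set).** Let $\mathbf C$ consist of the nodes outside $\mathbf X$ on proper b-possibly causal paths from $\mathbf X$ to $\mathbf Y$. The set $\text{b-Forb}$ consists of the b-possible descendants of nodes in $\mathbf C$.

**Definition 4.2 (generalized b-adjustment criterion).** The criterion consists of three conditions on $\mathcal G$ and $\mathbf Z$.

- **(b-amenability)** Each proper b-possibly causal path from $\mathbf X$ to $\mathbf Y$ begins with a b-visible edge out of $\mathbf X$.
- **(b-forbidden set)** $\mathbf Z\cap\text{b-Forb}=\emptyset$.
- **(b-blocking)** $\mathbf Z$ blocks in $\mathcal G$ each proper b-non-causal definite status path from $\mathbf X$ to $\mathbf Y$.

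**Theorem 4.3.** *Let $\mathcal F$ be any nonempty set of Markov equivalent MAGs, with restricted PAG $\mathcal G$. Then $\mathbf Z$ is an adjustment set for $\mathcal F$ if and only if it satisfies the generalized b-adjustment criterion in $\mathcal G$.*

The main theorem of Perković et al. (2017) is the case without hidden variables in which $\mathcal F$ is defined by required edges. Theorem 4.3 allows any constraint on the MAG, including disjunctions and constraints on non-adjacent nodes. Although $\mathcal G$ need not determine $\mathcal F$, the labeled graph always determines the adjustment sets.

**Example 4.4.** In the example of Section 1, $\mathcal G$ contains $W\to X$, $W\to Y$ and the b-visible edge $X\to Y$. Every other path from $X$ to $Y$ passes through $W$. Such a path is b-non-causal because of $W\to X$, and $W$ is a definite non-collider on it. So $\mathcal G$ is b-amenable and $\text{b-Forb}=\{Y\}$. Since $X\leftarrow W\to Y$ must be blocked, the adjustment sets are the subsets of $\{W,I,J\}$ that contain $W$.

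### 4.1 CONSTRUCTING ADJUSTMENT SETS

**Proposition 4.5.** *Let $\mathcal M$ be any member. If $\mathcal G$ is b-amenable, the adjustment sets for $\mathcal F$ are the adjustment sets in $\mathcal M$ that avoid $\text{b-Forb}$. Given $\mathcal M$, the arrowheads of $\mathcal G$ and the b-visible edges, one can in polynomial time test a given set, and find an adjustment set or report that none exists. All adjustment sets can be listed with polynomial delay.*

## 5 THE COMPLEXITY OF USING BACKGROUND KNOWLEDGE

It remains to compute the input of Proposition 4.5. Let $\mathbf K$ prescribe tails or arrowheads at some circles of a PAG $\mathcal P$, and let $[\mathcal P,\mathbf K]$ consist of the MAGs in $[\mathcal P]$ with these marks. We call $\mathbf K$ *consistent* if this set is nonempty.

A prescription is a tail or an arrowhead, on an edge ∘–∘ or ∘→, so there are four types. We call $\mathbf K$ *simple* if it prescribes no arrowhead at the circle of an edge ∘→. This excluded type is enough for hardness.

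**Theorem 5.1.** *From a 3-CNF formula $\theta$ one can compute in polynomial time a PAG $\mathcal P$, nodes $X,Y,O$, and a consistent $\mathbf K$ consisting only of arrowheads on edges ∘→, with the following properties.*

- *(i) If $\theta$ is unsatisfiable, every member of $[\mathcal P,\mathbf K]$ contains $X\to Y$, and $\{O\}$ is an adjustment set relative to $(X,Y)$.*
- *(ii) If $\theta$ is satisfiable, some member contains $X\leftrightarrow Y$, and there is no adjustment set relative to $(X,Y)$.*

A system of orientation rules starts from $\mathcal P$ with the marks in $\mathbf K$ and replaces circles one at a time. It is *sound and complete* if, for consistent $\mathbf K$, it derives exactly the marks of the restricted PAG. We call it *verifiable* if each application has a certificate of polynomial size that can be checked in polynomial time. For rules such as those of Zhang (2008) and Wang et al. (2024), the certificate lists the paths in the premise.

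**Corollary 5.2.**

- *(i) Deciding whether $\mathbf K$ is consistent is NP-complete.*
- *(ii) For consistent $\mathbf K$, it is coNP-complete to decide whether a given mark belongs to the restricted PAG, whether a given set is an adjustment set, and whether an adjustment set exists.*
- *(iii) Unless NP = coNP, no verifiable system of orientation rules is sound and complete.*

The other three types are tractable in any combination.

**Theorem 5.3.** *For simple $\mathbf K$, consistency can be decided in polynomial time. If $\mathbf K$ is consistent, one can compute in polynomial time a member of $[\mathcal P,\mathbf K]$, the arrowheads of the restricted PAG and its b-visible edges. Hence adjustment sets can be tested and found in polynomial time, and listed with polynomial delay.*

Any set of required directed edges is simple. So for the kind of knowledge studied by Perković et al. (2017), adjustment stays tractable with hidden variables. The special cases solved by Venkateswaran and Perković (2024) overlap with the orientation part of Theorem 5.3; its contribution is the treatment of visibility and adjustment.

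## 6 DISCUSSION

Perković et al. (2017) suggested two steps towards hidden variables: complete orientation rules, followed by an adjustment criterion. The second step can be carried out for arbitrary knowledge about the MAG. The first cannot be carried out with verifiable rules for general edge marks, unless NP = coNP.

We do not treat selection bias. Nor do we treat knowledge that distinguishes between DAGs with the same MAG, apart from the absence of all hidden variables. Two questions seem natural. Does Theorem 5.3 remain true if a bounded number of edges ∘→ are declared bidirected? Does the labeled restricted PAG also determine identifiability by methods other than adjustment?

---

# SUPPLEMENT

## A PRELIMINARIES

An *inducing path* is a collider path whose inner nodes are ancestors of its endpoints. A *minimal collider path* is a collider path with non-adjacent endpoints such that no proper subsequence with the same endpoints is a collider path. We use the following facts.

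**(F1)** Let $A$ and $C$ be adjacent in an ancestral graph. If $A$ is an ancestor of $C$, then $A\to C$. If $A\,\bullet\!\!\to B\to C$ or $A\to B\,\bullet\!\!\to C$, then $A\,\bullet\!\!\to C$. This is immediate from the definition.

**(F2)** An ancestral graph is a MAG if and only if no inducing path joins non-adjacent nodes. Non-adjacent nodes $A,B$ of a MAG are m-separated by $\mathrm{An}(\{A,B\})\setminus\{A,B\}$ (Richardson and Spirtes, 2002, Theorem 4.2).

**(F3)** Two MAGs are Markov equivalent if and only if they have the same adjacencies and minimal collider paths (Zhao et al., 2005). In particular, they then have the same unshielded colliders.

**(F4)** In a MAG, an open walk stays open when the part between two occurrences of a node $V$ is deleted. Indeed, if $V$ is then a non-collider, it was one before. If it is then a collider, follow the old walk from the first occurrence of $V$ along directed edges. By acyclicity we meet a collider, so $V\in\mathrm{An}(\mathbf Z)$.

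**(F5)** If a PAG contains $A\,\bullet\!\!\to B$ ∘–∘ $C$, then it contains $A\,\bullet\!\!\to C$ (Zhang, 2008, Lemma A.1).

**(F6)** The edges ∘–∘ of a PAG $\mathcal P$ form a chordal graph. Orienting them as any DAG without unshielded colliders, and turning each ∘→ into $\to$, gives a MAG in $[\mathcal P]$ (Zhang, 2008, Theorem 2 and the preceding lemmas).

## B PROOFS FOR SECTION 3

**Proof of Lemma 3.2.** Part (i) holds because members are ancestral. For (ii), take a shortest subsequence that is a path with the same endpoints. In (iii), a collider in one member would be a collider in all members by (F3), giving an excluded arrowhead in $\mathcal G$. Hence $V_0\to V_1$ forces all later edges to point forward. Some member contains $V_0\to V_1$, since $\mathcal G$ has no arrowhead at $V_0$ on this edge. ∎

**Proof of Lemma 3.4.** Suppose not, and let $i\geq1$ be minimal with $Q_i\leftarrow\!\!\bullet\,B$ in $\mathcal M$. Then $Q_{i-1}\,\bullet\!\!\to Q_i$. For $i=1$ in case (i) this is assumed. Otherwise $Q_{i-1}\to B$, so $Q_i\to Q_{i-1}$ would make $Q_i$ an ancestor of $B$.

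Thus $\langle Q_0,\dots,Q_i,B\rangle$ is a collider path. In case (ii) it begins with $Q_0\leftrightarrow Q_1$. This is impossible in a DAG, and in a MAG we prefix a witness for $Q_0\to B$. In both cases we obtain a walk to $B$ from a node $I$ not adjacent to $B$. Its inner nodes are colliders, and all except the last, $Q_i$, are parents of $B$.

Let $\mathcal M'$ be a member with $Q_i\to B$. The set $\mathbf S=\mathrm{An}(\{I,B\},\mathcal M')\setminus\{I,B\}$ contains $Q_i$. By (F2) it m-separates $I$ and $B$ in $\mathcal M'$, and hence in $\mathcal M$. So the walk has a first inner node $R\notin\mathbf S$, and $R\ne Q_i$. Following the walk to $R$ and then taking $R\to B$ gives a walk that is open given $\mathbf S$. By (F4), this is a contradiction. ∎

## C PROOFS FOR SECTION 4

### C.1 PROOF OF THEOREM 4.3

We first derive the theorem from Lemmas C.1–C.3, and then prove these lemmas.

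**Proof of Theorem 4.3.** Suppose that the criterion holds. Every member satisfies conditions (a) and (b) of Theorem 2.1 by Lemma 3.2(i), and condition (c) by Lemma C.3.

Conversely, let $\mathbf Z$ be an adjustment set for $\mathcal F$. Lemma C.2 gives b-amenability. Any edge from the first node of a proper b-possibly causal path to a later node begins another such path, and so is b-visible. Lemma C.1 therefore applies to all proper b-possibly causal paths from $\mathbf X$ to $\mathbf Y$, which gives the b-forbidden set condition. Lemma C.3 now gives b-blocking. ∎

**Lemma C.1.** *Let $\mathbf Z$ be an adjustment set for $\mathcal F$, and let $p$ be a proper b-possibly causal path from $X\in\mathbf X$ to $Y\in\mathbf Y$. Suppose that every edge joining $X$ to another node of $p$ is a b-visible edge out of $X$. Then no node $V\neq X$ of $p$ has a descendant in $\mathbf Z$ in any member.*

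*Proof.* By Lemma 3.2, an unshielded subsequence $s_V$ of $p(X,V)$ is causal in every member, and an unshielded subsequence $t_V$ of $p(V,Y)$ is causal in some member. Theorem 2.1(b) in that member gives $V\notin\mathbf Z$. So $p$ avoids $\mathbf Z$.

Suppose that $V\in\mathrm{An}(\mathbf Z,\mathcal M)$ for a member $\mathcal M$. As $t_V$ has no collider, it has one of the forms
$$V\leftarrow\dots\leftarrow A\to\dots\to Y\qquad\text{or}\qquad V\leftarrow\dots\leftarrow A\leftrightarrow A'\to\dots\to Y$$
in $\mathcal M$, where the directed parts may have length zero. In both cases $A\in\mathrm{An}(\mathbf Z,\mathcal M)$. Consider the proper path formed by $s_A$ followed by $t_V(A,Y)$. In the first case it is causal, which violates (b). In the second case it is non-causal and open, which violates (c). ∎

**Lemma C.2.** *If $\mathcal F$ has an adjustment set $\mathbf Z$, then $\mathcal G$ is b-amenable.*

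*Proof.* Let $p=\langle X,V_1,\dots,V_k\rangle$ be a shortest path violating b-amenability. By minimality, $p(V_1,V_k)$ is unshielded, and each edge between $X$ and a node $V_j$ with $j\ge2$ is b-visible out of $X$. Choose a member $\mathcal M_1$ containing $X\to V_1$, and a member $\mathcal M_2$ that does not contain $X\to V_1$ as a visible edge.

Suppose that $p$ is unshielded. Then it is causal in $\mathcal M_1$, so it avoids $\mathbf Z$. In $\mathcal M_2$ it has no collider, so it violates either (a) or (c) of Theorem 2.1.

Hence $k\ge2$ and $X\to V_2$ is b-visible. We claim that $V_1\to V_2$ is in $\mathcal M_2$. This edge is present in some member, so if $X\leftarrow\!\!\bullet\,V_1$ in $\mathcal M_2$, the claim follows from Lemma 3.4(ii).

Otherwise $X\to V_1$ is invisible in $\mathcal M_2$. Let $\langle Q_0,\dots,Q_r=X\rangle$ be a witness for $X\to V_2$ in $\mathcal M_2$. If it contains $V_1$, the claim holds. If not, let $i\geq0$ be minimal such that $Q_{i+1},\dots,Q_r$ are parents of $V_1$. Invisibility forces $Q_i$ to be adjacent to $V_1$. By (F1) we have $Q_i\,\bullet\!\!\to V_1$, and this edge is bidirected if $i\ge1$. Lemma 3.4(i), applied to $\langle Q_0,\dots,Q_i,V_1\rangle$, proves the claim.

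So $p(V_1,V_k)$ is causal in $\mathcal M_2$. By (a), $p$ is non-causal there, and it has no collider. Lemma C.1 for $\langle X,V_2,\dots,V_k\rangle$ shows that $V_2,\dots,V_k\notin\mathbf Z$. Hence (c) gives $V_1\in\mathbf Z$.

Now consider $\mathcal M_1$. If $V_1\to V_2$, then $p$ is causal, which violates (b). If $V_1\leftrightarrow V_2$, then $p$ is non-causal and open, which violates (c). If $V_1\leftarrow V_2$, then $V_2$ has a descendant in $\mathbf Z$, which contradicts Lemma C.1. ∎

**Lemma C.3.** *Assume b-amenability and the b-forbidden set condition, and let $\mathcal M$ be any member. Then b-blocking holds if and only if Theorem 2.1(c) holds in $\mathcal M$.*

The extremal choice of path below follows Zhang (2006) and Perković et al. (2017, 2018). Step 4 adapts the analysis of discriminating subpaths in Ali et al. (2009).

*Proof.* A path that violates b-blocking is non-causal and open in every member. For the converse, suppose that (c) fails in $\mathcal M$. Edges and ancestors refer to $\mathcal M$ unless stated otherwise.

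Let $\mathbf C_{\mathcal M}$ consist of the nodes outside $\mathbf X$ on proper causal paths from $\mathbf X$ to $\mathbf Y$. Call an edge $X\to W$ *initial* if $X\in\mathbf X$ and $W\in\mathbf C_{\mathcal M}$. By our assumptions, initial edges are b-visible and $\mathbf C_{\mathcal M}\cap\mathrm{An}(\mathbf Z)=\emptyset$. An open proper non-causal path has no initial edge, since otherwise its first collider would be a descendant of $\mathbf C_{\mathcal M}$.

Among the open walks from $\mathbf X$ to $\mathbf Y$ without initial edges, choose a shortest one. Break ties by minimizing the sum, over the colliders, of the length of a shortest directed path to $\mathbf Z$. By minimality and (F4), this walk is a proper path $p=\langle X=V_0,\dots,V_k=Y\rangle$. It is non-causal because its first edge is not initial. We show that $p$ violates b-blocking.

*Step 1: $p$ is b-non-causal.* Otherwise $X\to V_1$ by b-amenability. The first collider of $p$ is then a descendant of $V_1\in\mathbf C$ and an ancestor of $\mathbf Z$. This contradicts the b-forbidden set condition.

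*Step 2: rerouting.* Let a collider $V_i$ of $p$ be a parent of a node $B$. We claim that for some $h<i$, the nodes $V_{h+1},\dots,V_i$ are colliders of $p$ and parents of $B$, we have $V_h\neq B$, and either

- $V_h$ is not adjacent to $B$, or
- $V_h\,\bullet\!\!\to B$, and no inner node blocks the walk $\langle V_0,\dots,V_h,B\rangle$.

Take the largest $h<i$ with $V_h\notin\mathbf Z\cap\mathrm{Pa}(B)$. Nodes of $p$ in $\mathbf Z$ are colliders, so $V_h\,\bullet\!\!\to V_{h+1}\to B$. Thus $V_h\ne B$, and $V_h\,\bullet\!\!\to B$ if they are adjacent. In that case only $V_h$ could block the new walk. If $V_h\in\mathbf Z$, then $V_h\leftrightarrow B$ and $V_h$ remains a collider. If $V_h\notin\mathbf Z$ is a collider on the new walk, then it is a collider of $p$ or a parent of $V_{h+1}$, and so lies in $\mathrm{An}(\mathbf Z)$. This proves the claim. The same argument applies in the direction of $Y$.

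*Step 3: shielded nodes.* Let $V_{j-1}$ and $V_{j+1}$ be adjacent. We claim that $p$ or its reverse has a subpath $\langle Q_0,\dots,Q_r,V_j,B\rangle$ such that $Q_1,\dots,Q_r$ are colliders of $p$ and parents of $B$, and either

- (α) $r\ge1$ and $Q_0$ is not adjacent to $B$, or
- (β) $Q_0=X$ and $X\to B$ is initial.

We call $Q_1,\dots,Q_r$ the *run* of $V_j$.

If the edge between $V_{j-1}$ and $V_{j+1}$ is initial, then (β) holds with $r=0$. Otherwise, by minimality, the path obtained by skipping $V_j$ is blocked at one of these two nodes. Call that node $U$ and the other one $B$.

Suppose that $U$ has changed from a non-collider to a collider. Then $B\,\bullet\!\!\to U\to V_j$, so $V_j$ is a collider of $p$ by (F1). Hence $U\in\mathrm{An}(\mathbf Z)$, and $U$ does not block. Therefore $U$ is a collider of $p$ and $U\to B$. By (F1), $V_j\,\bullet\!\!\to B$.

Apply Step 2 to $U$ and $B$, moving away from $V_j$, and let $Q_0$ be the resulting node. If (α) fails, the shortcut $Q_0\,\bullet\!\!\to B$ preserves the status of $B$ and gives a shorter open walk. So this edge is initial, and (β) holds.

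We also record the following.

(∗) *In case (β), if $V_1\to B$, then $\mathcal G$ contains $X\leftarrow\!\!\bullet\,V_1$.*

To see this, extend $\langle X,V_1,B\rangle$ by a directed path from $B$ to $\mathbf Y$ that avoids $\mathbf X$. On the resulting path each node is an ancestor of all later nodes, except possibly for the pair $X,V_1$. If (∗) failed, the path would be b-possibly causal. Then b-amenability would give $X\to V_1$, and this edge of $p$ would be initial.

*Step 4: each collider of $p$ is a collider in all members.* Call a collider $V_j$ *unstable* if it is a non-collider on $p$ in some member $\mathcal M'$. By (F3), Step 3 applies to it.

Suppose that $r=0$. Then $j=1$, and $X\to V_2$ is initial and hence in every member. So $V_1\to V_2$ in $\mathcal M'$. Since this edge is not in $\mathcal M$, Lemma 3.4(ii) forces $X\to V_1$ in $\mathcal M$. As $V_1\in\mathrm{An}(\mathbf Z)$ and $V_2\notin\mathrm{An}(\mathbf Z)$, the path $p$ is
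$$X\to V_1\leftrightarrow V_2\to\dots\to Y.$$
By Step 1, $\mathcal G$ contains $V_a\leftarrow\!\!\bullet\,V_b$ for some $a<b$. Every node of $p$ except $V_1$ is an ancestor of all later nodes, so $a=1$. The member $\mathcal M'$ shows that $b\ge3$. Then $X\to V_1\leftarrow\!\!\bullet\,V_b\to\dots\to Y$ contradicts the choice of $p$.

So $r\ge1$. Suppose that the run contains no unstable node. Apply Lemma 3.4 to $\langle Q_0,\dots,Q_r\rangle$ in $\mathcal M'$, using (∗) in case (β). It gives $Q_r\to B$ in $\mathcal M'$. As $V_j$ is a non-collider there, (F1) gives $V_j\to B$ in $\mathcal M'$. Now Lemma 3.4 for $\langle Q_0,\dots,Q_r,V_j\rangle$ gives $V_j\to B$ in $\mathcal M$, a contradiction.

Thus the run of each unstable node contains another unstable node. If unstable nodes exist, the first has its run to its right and the last has its run to its left. So there are unstable nodes $V_a,V_b$ with $a<b$ and none between them, each lying in the run of the other. Then $V_a,\dots,V_b$ are colliders, $V_{a+1},\dots,V_b$ are parents of $V_{a-1}$, and $V_a,\dots,V_{b-1}$ are parents of $V_{b+1}$.

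Hence $p(V_{a-1},V_{b+1})$ is an inducing path, and its endpoints are adjacent by (F2). By (F1), the edge between them is bidirected, as are the first and last edges of this subpath. Replacing the subpath by $V_{a-1}\leftrightarrow V_{b+1}$ contradicts the choice of $p$.

*Step 5: each non-collider $V_j$ of $p$ is a definite non-collider in $\mathcal G$.* If its neighbors on $p$ are non-adjacent, it is a non-collider in all members. An arrowhead of $\mathcal G$ on one side then forces a tail on the other, which proves the claim in this case.

Otherwise apply Step 3. Either $V_j\to B$ or $V_j\to Q_r\to B$, so $V_j\to B$ by (F1). By Step 4 and (∗), Lemma 3.4 applies to $\langle Q_0,\dots,Q_r,V_j\rangle$ in every member. So $V_j\to B$ is in $\mathcal G$.

*Step 6: each collider $V_j$ has a directed path to $\mathbf Z$ in $\mathcal G$.* We may assume $V_j\notin\mathbf Z$. Take a shortest directed path from $V_j$ to $\mathbf Z$ in $\mathcal M$, with first edge $V_j\to W$. It is unshielded, so by Lemma 3.2(iii) it suffices to show that $V_j\to W$ is in every member.

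Apply Step 2 with $B=W$ in both directions, obtaining $V_h$ and $V_l$ with $h<j<l$. If one of them is not adjacent to $W$, then Step 4 and Lemma 3.4(i) give $V_j\to W$ in every member.

Otherwise replace $p(V_h,V_l)$ by $V_h\,\bullet\!\!\to W\leftarrow\!\!\bullet\,V_l$. The new walk is open, and it has no initial edge because $W\in\mathrm{An}(\mathbf Z)$. It cannot be shorter than $p$, so $h=j-1$ and $l=j+1$. By (F1), neither $V_h$ nor $V_l$ has changed from a non-collider to a collider. Since $W$ is closer to $\mathbf Z$ than $V_j$, this contradicts the tie-breaking rule. ∎

### C.2 PROOF OF PROPOSITION 4.5

The first assertion follows from Theorems 2.1 and 4.3 and Lemma C.3.

By Lemma 3.2, the existence of a b-possibly causal path within a prescribed node set can be decided by searching for an unshielded walk without backward arrowheads. This is a reachability problem on ordered pairs of adjacent nodes.

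To check b-amenability, consider each edge between $X\in\mathbf X$ and $V\notin\mathbf X$ that has no arrowhead at $X$ and is not b-visible. Search for a b-possibly causal path from $V$ to $\mathbf Y$ that avoids $\mathbf X$ and all nodes $A$ with $A\,\bullet\!\!\to X$ in $\mathcal G$. The condition fails exactly when one of these searches succeeds.

Under b-amenability, Lemma 3.2 shows that $V\in\mathbf C$ if and only if two paths exist. The first is a proper unshielded b-possibly causal path from $\mathbf X$ to $V$ that begins with a b-visible edge. The second is a b-possibly causal path from $V$ to $\mathbf Y$ that avoids $\mathbf X$. Hence $\mathbf C$ and $\text{b-Forb}$ can be computed in polynomial time.

Finally, van der Zander et al. (2014) test and find adjustment sets in a MAG within a prescribed node set in polynomial time, and list them with polynomial delay. ∎

## D PROOFS FOR SECTION 5

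### D.1 PROOFS OF THEOREM 5.1 AND COROLLARY 5.2

For a node $U$ of a DAG, write $\mathrm{Fa}(U)=\mathrm{Pa}(U)\cup\{U\}$.

**Lemma D.1.** *Let $\varphi$ be a partial map on the nodes of a DAG $\mathcal D$ such that $\mathrm{Fa}(U)\subseteq\mathrm{Pa}(\varphi(U))$ whenever $\varphi(U)$ is defined. Call an edge $U\to V$ of $\mathcal D$ free if $V=\varphi^r(U)$ for some $r\ge1$, and kept otherwise. Form $\mathcal M$ by making $U\to V$ bidirected whenever no directed path of kept edges leads from $U$ to $V$. Then $\mathcal M$ is a MAG that is Markov equivalent to $\mathcal D$.*

*Proof.* Ancestry in $\mathcal M$ is reachability along kept edges, so $\mathcal M$ is ancestral.

Take a collider path in $\mathcal M$ with non-adjacent endpoints $A,B$. Let $\Gamma$ consist of its inner nodes and of any endpoint whose edge on the path is bidirected. Of any two consecutive nodes of $\Gamma$, one is an iterate of the other under $\varphi$. The iterates of a node form a chain. So, by induction along the path, some $T\in\Gamma$ is an iterate of all other nodes of $\Gamma$.

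It follows that $A,B\in\mathrm{Fa}(T)$. As $A$ and $B$ are non-adjacent, $T$ is an inner node and $A\to T\leftarrow B$ is in $\mathcal D$. Thus the path is not inducing, and it is minimal only if it is an unshielded collider of $\mathcal D$. Every such collider is present in $\mathcal M$. Now apply (F2) and (F3). ∎

**Proof of Theorem 5.1.**

*The formula.* We may assume that no clause of $\theta$ contains complementary literals. Let $y,a$ be new variables, and form a formula $\psi$ whose first clause is $(y\vee a\vee a)$. For each clause $(\ell_1\vee\ell_2\vee\ell_3)$ of $\theta$, add the clauses $(\ell_1\vee\ell_2\vee w)$ and $(\neg w\vee\ell_3\vee\neg a)$, with a new variable $w$.

Write $(j,i)$ for position $i$ of clause $j$. A *conflict* is a pair of positions holding complementary literals; these lie in different clauses. A *selection* picks one position in each clause and contains no conflict. Picking $y$, every $w$ and every $\neg a$ gives a selection. A selection avoiding $(1,1)$ exists if and only if $\psi$ is satisfiable with $a$ true, that is, if and only if $\theta$ is satisfiable.

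*The graph.* Let $\mathcal E$ consist of all conflicts and the singleton $\{(1,1)\}$. The DAG $\mathcal D$ has nodes $S^j_i,O^j_i$ $(1\le i\le3)$ and $C^j_1,\dots,C^j_6$ for each clause $j$, a node $N_e$ for each $e\in\mathcal E$, and a node $Y$. Put $X=N_{\{(1,1)\}}$ and $O=O^1_1$. We omit $j$ within a clause, and let $\mathbf F_i$ be the union of $\mathrm{Fa}(N_e)$ over all $e\ni(j,i)$. The parent sets are as follows.

| Node | Parents |
|---|---|
| $S_1,\ S_2,\ S_3$ | $\emptyset,\ \{C_1\},\ \{C_2\}$, respectively |
| $O_i$ | $\mathrm{Fa}(S_i)$ |
| $C_1$ | $\{S_1\}$ |
| $C_i$ for $i=2,3$ | $\mathrm{Fa}(C_{i-1})\cup\mathrm{Fa}(O_{i-1})\cup\mathrm{Fa}(S_i)$ |
| $N_e$ | $\{O^j_i:(j,i)\in e\}$ |
| $C_4$ | $\mathrm{Fa}(C_3)\cup\mathrm{Fa}(O_3)\cup\mathbf F_1$ |
| $C_{3+i}$ for $i=2,3$ | $\mathrm{Fa}(C_{2+i})\cup\mathbf F_i$ |
| $Y$ | $\{X,O\}$ |

A topological order lists $S_1,O_1,C_1,S_2,O_2,C_2,S_3,O_3,C_3$ for each clause, then the $N_e$, then $C_4,C_5,C_6$ for each clause, and finally $Y$.

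Let $\mathcal P$ be the PAG of $\mathcal D$, which is computable in polynomial time (Zhang, 2008; Claassen and Bucur, 2022). In each clause, $\mathbf K$ prescribes
$$S_1\leftarrow\!\!\bullet\,C_3\qquad\text{and}\qquad S_i\leftarrow\!\!\bullet\,C_{3+i}\quad(i=1,2,3).$$
The nodes $S_1,S_2,S_3$ are pairwise non-adjacent parents of $C_3,\dots,C_6$. So $\mathcal P$ already has arrowheads at the other ends of these edges.

*From members to selections.* The following triples are unshielded non-colliders in $\mathcal D$, and hence in every MAG of $[\mathcal P]$:
$$\langle S_i,C_i,S_{i+1}\rangle,\qquad\langle C_i,S_i,O_i\rangle,\qquad\langle S^j_i,O^j_i,N_e\rangle,\qquad\langle C^j_{3+i},N_e,C^{j'}_{3+i'}\rangle.$$
Here $(j,i)\in e$, and in the last triple $e=\{(j,i),(j',i')\}$ is a conflict.

Fix a member of $[\mathcal P,\mathbf K]$, and call $(j,i)$ *active* if it contains $S^j_i\leftarrow\!\!\bullet\,C^j_i$. Each clause has an active position. Otherwise the first triple would give $S_1\to C_1\to S_2\to C_2\to S_3\to C_3$, contrary to $\mathbf K$.

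If $(j,i)\in e$ is active, the next two triples give $S^j_i\to O^j_i\to N_e$. By $\mathbf K$, the node $S^j_i$ is not an ancestor of $C^j_{3+i}$. Hence
$$C^j_{3+i}\,\bullet\!\!\to N_e.\tag{1}$$
By the last triple, no conflict has two active positions. So picking any active position in each clause gives a selection.

*From selections to members.* Given a selection, define $\varphi$ as follows.

- $\varphi(C_i)=C_{i+1}$ for $i\le5$, and $\varphi(O_i)=C_{i+1}$.
- $\varphi(S_i)=C_i$ if position $i$ is selected, and $\varphi(S_i)=O_i$ otherwise.
- $\varphi(N_e)=C^j_{3+i}$ if $e$ contains a selected position $(j,i)$. There is at most one.
- $\varphi(X)=Y$ if $(1,1)$ is not selected.

By the table, Lemma D.1 applies and gives $\mathcal M\in[\mathcal P]$. The kept edges are:

- $C_i\to S_{i+1}$ and $C_i\to O_{i+1}$ for $i=1,2$;
- $S_i\to O_i$ if $i$ is selected, and $S_i\to C_i$ otherwise;
- the edges from $O_i$ to nodes $N_e$, to $Y$, and to nodes $C_4,C_5,C_6$ of other clauses;
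- $N_e\to C^j_h$ for $h\ge3+i$, where $(j,i)\in e$ is not selected;
- $X\to Y$ if $(1,1)$ is selected.

We check that $\mathcal M$ satisfies $\mathbf K$. A directed path of kept edges from $S_1$ to $C_3$ would need all three edges $S_i\to C_i$, and one of them is free.

Next consider a directed path of kept edges from $S^j_i$ to $C^j_{3+i}$. It cannot reach a node $O^{j'}_{i'}$ with $j'\neq j$. So it ends with $O^j_h\to N_e\to C^j_{3+i}$ for an unselected position $h\le i$. The topological order forces $h=i$, and forces the path to begin with $S^j_i\to O^j_i$. But this edge is free when $i$ is unselected.

Thus $\mathcal M\in[\mathcal P,\mathbf K]$. As a selection exists, $\mathbf K$ is consistent. Since $\mathcal D$ has tails at the prescribed places, they are indeed circles of edges ∘→ in $\mathcal P$.

*Conclusion.* If $\theta$ is satisfiable, take a selection avoiding $(1,1)$. The only kept edge into $Y$ then comes from $O$, so $\mathcal M$ contains $X\leftrightarrow Y$. No set blocks this path, which proves (ii).

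If $\theta$ is unsatisfiable, then $(1,1)$ is active in every member. So $S^1_1\to O\to X$, and $C^1_4\,\bullet\!\!\to X$ by (1). The unshielded non-colliders $\langle S^1_1,O,Y\rangle$ and $\langle C^1_4,X,Y\rangle$ give $O\to Y$ and a visible edge $X\to Y$. Any other path from $X$ to $Y$ is non-causal and has $O$ as a non-collider. Also $Y$ has no children. So $\{O\}$ is an adjustment set by Theorem 2.1, which proves (i). ∎

**Proof of Corollary 5.2.** Hardness in (ii) follows from Theorem 5.1. For (i), add $X\leftarrow\!\!\bullet\,Y$ to $\mathbf K$. This mark is a circle in $\mathcal P$, by Lemma D.1 with $\varphi$ defined only by $\varphi(X)=Y$.

Membership in $[\mathcal P,\mathbf K]$ can be checked in polynomial time, using (F6) and the equivalence test of Ali et al. (2009). So consistency is in NP, and a single member certifies that a mark is not shared.

For the adjustment problems, some subset of polynomially many members has the same restricted PAG and b-visible edges as $[\mathcal P,\mathbf K]$. By Theorem 4.3 it has the same adjustment sets. A negative answer for a listed subset can be verified by Proposition 4.5, and implies a negative answer for $[\mathcal P,\mathbf K]$. So both problems are in coNP.

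For (iii), a derivation has at most two steps per edge. With a verifiable, sound and complete system, a derivation of $X\to Y$ would be a polynomial certificate of the unsatisfiability of $\theta$. ∎

### D.2 PROOF OF THEOREM 5.3

Let $\mathcal H$ be the undirected graph on all nodes formed by the edges ∘–∘ of $\mathcal P$. A *component* means a connected component of $\mathcal H$. By repeated use of (F5), every edge of $\mathcal P$ within a component belongs to $\mathcal H$.

A *layering* is an ordered partition of the nodes into cliques $\mathbf B_1,\dots,\mathbf B_m$ of $\mathcal H$, called *blocks*, with the following property. For each $U\in\mathbf B_i$, the set $\mathbf L(U)$ consisting of $U$ and its $\mathcal H$-neighbors in $\mathbf B_1\cup\dots\cup\mathbf B_i$ is a clique. The set $\mathbf L(U)$ is then the same for all $U\in\mathbf B_i$.

A *layered graph* arises from $\mathcal P$ and a layering as follows. Each ∘→ becomes $\to$, edges of $\mathcal H$ between blocks point to the later block, and each block is oriented as an ancestral graph. For $\mathcal M\in[\mathcal P]$, let $\mathcal M^\circ$ arise from $\mathcal M$ by directing all edges that are ∘→ in $\mathcal P$.

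Layered graphs have the following property.

(T) *Let $\mathbf B$ be a block or a component, and let $A\notin\mathbf B$. If $A\to U$ for one $U\in\mathbf B$, then this holds for all $U\in\mathbf B$. The same is true of $A\leftrightarrow U$.*

If $A$ lies in the component containing $\mathbf B$, this holds because $\mathbf L$ is constant on blocks. Otherwise (F5) gives $A\,\bullet\!\!\to U'$ for each $\mathcal H$-neighbor $U'$ of $U$. It remains to exclude $A\leftrightarrow U$ together with $A\to U'$. A chordal graph can be oriented as a DAG without unshielded colliders in which any chosen node is a source. So (F6) would give a MAG with $A\to U'\to U\leftrightarrow A$, which is impossible.

**Lemma D.2.**

- *(i) Every layered graph belongs to $[\mathcal P]$.*
- *(ii) For $\mathcal M\in[\mathcal P]$, the graph $\mathcal M^\circ$ is layered. Its blocks can be taken to be the maximal sets connected by edges of $\mathcal H$ that are bidirected in $\mathcal M$.*

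*Proof.* (i) If each block is oriented by a total order, this follows from (F6). It therefore suffices to show that reorienting one block $\mathbf B$ of a layered MAG $\mathcal N$ ancestrally gives an equivalent MAG $\mathcal N'$.

By (T), a directed path starting outside $\mathbf B$ can be shortened so that it meets $\mathbf B$ at most once. So nodes outside $\mathbf B$ have the same descendants in both graphs. Suppose that $\mathcal N'$ has a directed path from $A$ to $C$ and an edge $C\,\bullet\!\!\to A$. Then $A\in\mathbf B$, and the path leaves $\mathbf B$. If it returns, (T) lets us replace $C$ by the node before the first return. So we may assume $C\notin\mathbf B$. The last node $A'$ of the path in $\mathbf B$ is then an ancestor of $C$ in $\mathcal N$, while $C\,\bullet\!\!\to A'$ by (T). This contradiction shows that $\mathcal N'$ is ancestral.

In either graph, a collider path with non-adjacent endpoints that meets $\mathbf B$ twice can be shortened by (T). So minimal collider paths meet $\mathbf B$ at most once, and they are the same in both graphs.

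If $\mathcal N'$ has an inducing path between non-adjacent nodes, it has one that is a minimal collider path. If an inner node of this path lies in $\mathbf B$, replace it by the last node in $\mathbf B$ on its directed path to an endpoint. By (T) we obtain an inducing path in $\mathcal N$, which is impossible. Now (F2) and (F3) prove (i).

(ii) A collider path of $\mathcal M$ within a component has adjacent endpoints. Otherwise it would contain a minimal collider path, whose arrowheads would appear in $\mathcal P$ by (F3). So the proposed blocks are cliques, and any two parents of a node within its component are adjacent.

Let $U\to W\leftrightarrow W'$ lie within a component, with $U$ outside the block of $W$. Then $U$ is adjacent to $W'$, and $U\to W'$ by (F1). So $U$ is a parent of the whole block. As $\mathcal M$ has no directed cycle, the blocks can be ordered so that all edges of $\mathcal H$ between them point forward. This order is a layering. ∎

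**Proof of Theorem 5.3.** Since $\mathbf K$ is simple, Lemma D.2 shows that $\mathcal M^\circ$ is a member of $[\mathcal P,\mathbf K]$ whenever $\mathcal M$ is.

*Consistency.* For an edge of $\mathcal H$, write $A\Rightarrow B$ if $\mathbf K$ prescribes an arrowhead at $B$ or a tail at $A$. In the latter case call $A\to B$ *required*. Call the strongly connected components of $\Rightarrow$ *cells*. A layering is *admissible* if its blocks are the cells and $\Rightarrow$ never points to an earlier block. We claim that $\mathbf K$ is consistent if and only if:

1. no directed path of required edges leads from $B$ to $A$ with $A\Rightarrow B$;
2. an admissible layering exists.

Suppose that there is a member. Condition 1 holds because it is ancestral. In its layering from Lemma D.2(ii), the relation $\Rightarrow$ never points to an earlier block. So each block is a union of cells, and splitting the blocks into cells in topological order gives an admissible layering.

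Conversely, take an admissible layering. Within a cell, orient $A\to B$ if a directed path of required edges leads from $A$ to $B$, and make the other edges bidirected. By condition 1 and Lemma D.2(i), the resulting layered graph is a member.

Condition 2 can be decided by elimination, in the manner of Dor and Tarsi (1992). Call a cell *removable* from a union $\mathbf R$ of cells if it is a clique, the $\mathcal H$-neighbors in $\mathbf R$ of each of its nodes form a clique, and no arrow $\Rightarrow$ leads from it to the rest of $\mathbf R$. For any admissible layering and any nonempty $\mathbf R$, the last cell of $\mathbf R$ is removable. So repeated removal of arbitrary removable cells succeeds exactly when condition 2 holds, and it yields an admissible layering in reverse order.

*Arrowheads.* The circle of an edge ∘→ never becomes an arrowhead of $\mathcal G$, because $\mathcal M^\circ$ is a member. A circle of an edge ∘–∘ becomes an arrowhead exactly when prescribing a tail there is inconsistent with $\mathbf K$. The enlarged knowledge is still simple, so this can be tested.

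*Visible edges.* Fix a node $X$. Run the elimination, removing the cell of $X$ only when no other cell is removable. Let $\mathbf R$ be the set that remains just before this removal, and let $\mathcal M_X$ be the resulting member.

In every admissible layering, the last cell of $\mathbf R$ is removable from $\mathbf R$, and so is the cell of $X$. The layering of any member refines to an admissible one. Hence:

(∗∗) *In the layering from Lemma D.2(ii) of any member, no node of $\mathbf R$ lies in a later block than $X$.*

We claim that $X\to W$ is b-visible if and only if it is a visible edge of $\mathcal M_X$. Only sufficiency needs proof. Take a shortest witness $\langle Q_0,\dots,Q_r=X\rangle$ in $\mathcal M_X$. Suppose that it has a maximal subpath $Q_a,\dots,Q_b$, $a<b$, within one component. If $a>0$, then (T) lets us jump from $Q_{a-1}$ to $Q_b$. If $a=0$ and $b<r$, it lets us jump from $Q_0$ to $Q_{b+1}$. So the witness either uses no edge of $\mathcal H$ or lies within one component.

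In the first case its arrowheads belong to $\mathcal P$. By Lemma 3.4(i), it is a witness in every member.

In the second case $Q_1,\dots,Q_r$ lie in the cell of $X$, so $Q_0$ is an $\mathcal H$-neighbor of $X$ in $\mathbf R$. Let $\mathcal M$ be any member, with its layering from Lemma D.2(ii). By (∗∗), $Q_0\in\mathbf L(X)$ in this layering. So $\mathcal M$ has a collider path $q$ from $Q_0$ to $X$, with an arrowhead at $X$, whose nodes after $Q_0$ lie in the block of $X$.

Every node of this block that is adjacent to $W$ is a parent of $W$ in $\mathcal M^\circ$. If $W$ is outside the component, this follows from (T), since $\mathcal M^\circ$ and $\mathcal M_X$ agree outside $\mathcal H$. If $W$ is inside the component, then $W\notin\mathbf L(X)$ because $W$ is not adjacent to $Q_0$. So $W$ lies in a later block.

The part of $q$ from its last node not adjacent to $W$ is therefore a witness for $X\to W$ in $\mathcal M^\circ$. By Lemma 3.4(i) it is also a witness in $\mathcal M$. This proves the claim.

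All steps take polynomial time, and Proposition 4.5 completes the proof. ∎
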